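\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Field}{\mathbb F}
\newcommand{\UHP}{\mathbb H}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\Pong}{\mathcal P(m,k)}
\newcommand{\weight}{\mathfrak w}
\newcommand{\OneHalf}{\tfrac12}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title{The pong algebra and the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Ozsv\'ath and Szab\'o that
  realizes the pong algebra in the wrapped, relative Fukaya category
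  of a symmetric product of the plane. The symmetric product is a
  quotient of $\C^k$ by a reflection group, and we find the holomorphic
  polygons by applying the argument principle to the equation of the
  branch locus.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Pong}, Ozsv\'ath and Szab\'o associated to integers $0<k<m$ a
differential graded algebra $\Pong$ over $\Field[v_1,\dots,v_m]$, where
$\Field=\Z/2\Z$. They called it the \emph{pong algebra}, and
in~\cite{Wrap} they gave it a symplectic interpretation. The purpose of
this note is to give a simpler proof of that result.

Mark real points $O_1<\dots<O_m$ in $\C$, and separate consecutive ones
by $m-1$ disjoint, properly embedded lines. A $k$-element subset
$\x\subset\{1,\dots,m-1\}$, or \emph{idempotent state}, selects $k$ of
these lines. Their product is a Lagrangian $\Lambda_\x$ in
$X=\Sym^k(\C)$. Let $A$ be the endomorphism algebra of the objects
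$\{\Lambda_\x\}$ in the wrapped Fukaya category of $X$, relative to the
divisors $D_j=\{O_j\}\times\Sym^{k-1}(\C)$. Throughout, this means the
chain-level model of~\cite{Wrap}, which is recalled in
Section~\ref{sec:Wrap}. We prove the following:

\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Theorem~1.1]{Wrap}}]
  \label{thm:Main}
  There is an isomorphism $A\cong\Pong$ of
  $\Field[v_1,\dots,v_m]$-modules, respecting idempotents, which
  carries $\mu_1$ to the differential and $\mu_2$ to the product. The
  operations $\mu_n$ on $A$ vanish for all $n\geq3$.
\end{thm}

We write $X=\C^k/W$ for a reflection group $W$. The Lagrangians then
lift to affine subspaces, generators become pairs of lattice points,
and crossings become the walls that separate the two points. One
winding number computation shows that the index of a polygon, its
intersection number with the branch locus, and the number of crossings
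it loses are all equal. The same computation gives the exponents of the
$v_j$. Thus no polygon has negative index; a polygon of index zero
lifts to $\C^k$, where the problem is linear; and a strip of index one
lifts to the quotient by a single reflection, where it is a planar
bigon. This replaces the Euler measure computations, Sarkar's index
formula~\cite{Sarkar}, the partial order on Heegaard states, and the
case analyses of triangles used in~\cite{Wrap}. We also find that the
standard complex structure is regular for every polygon, so nothing
needs to be perturbed. We take definitions from~\cite{Pong,Wrap}, but
none of their results.

Several ideas come from earlier work. The planar cover of the surface,
the relation between the index and the branch locus, and the lifting of
index zero triangles appear in~\cite{Wrap}, which follows Auroux's
treatment of the strands algebra~\cite{AurouxSym}. Reading an index
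from the poles of a volume form is a standard device;
see~\cite[Lemma~3.1]{AurouxT}, and compare~\cite{ChoOh}. For strands
algebras and Coxeter groups,
see~\cite{DouglasManolescu,ManionRouquier}. Cotangent fibers in
symmetric products and other quotients are related to Hecke algebras
in~\cite{HTY,HKTY}. The matrix $B$ used below is classical in the
invariant theory of reflection groups~\cite{Arnold,Saito}.

\section{The wrapped Fukaya category}
\label{sec:Wrap}

\subsection{The symmetric product}

Let $G$ be the group of motions of $\C$ generated by $z\mapsto1-z$ and
$z\mapsto 2m-1-z$. It acts freely on $\Z$, with fundamental domain
$\{1,\dots,m-1\}$. The function
\[ c(z)=-\cos\frac{\pi(z-\OneHalf)}{m-1} \]
identifies $\C/G$ with $\C$. We take $O_j=c(j-\OneHalf)$, and we take
the separating lines to be $c(a+i\R)$ for $a=1,\dots,m-1$.

The group $W=G^k\rtimes\mathfrak S_k$ acts on $\C^k$ by complexified
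isometries of $\R^k$, with quotient map
\[ \Pi\colon\C^k\to X,\qquad \Pi(z)=\{c(z_1),\dots,c(z_k)\}. \]
We use the elementary symmetric functions as global coordinates on $X$.

A \emph{wall} is a hyperplane $\{z_a=gz_b\}$, where either $a<b$ and
$g\in G$ is arbitrary, or $a=b$ and $g\in G$ has order two. It is the
fixed set of the reflection $r\in W$ that replaces $z_a$ by $gz_b$ and
$z_b$ by $g^{-1}z_a$. A point on no wall has trivial stabilizer, and a
point on exactly one wall has stabilizer $\{1,r\}$. The Jacobian
\[ \det d\Pi=\pm\prod_a c'(z_a)\prod_{a<b}\bigl(c(z_a)-c(z_b)\bigr) \]
vanishes simply along each wall, and nowhere else.

Since the linear parts of $W$ are orthogonal, the matrix
$d\Pi\,d\Pi^{T}$ is $W$-invariant. It therefore equals $B\circ\Pi$ for
a holomorphic matrix-valued function $B$ on $X$. Put
\[ P=\det B,\qquad P_j(\{w_1,\dots,w_k\})=\prod_a(w_a-O_j). \]
Then $P\circ\Pi=(\det d\Pi)^2$, so $D=P^{-1}(0)$ is the branch locus of
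$\Pi$. The function $P_j$ is a defining equation for $D_j$.

\begin{lemma}
  \label{lem:OneWall}
  If $z$ lies on two different walls, then $dP=0$ at $\Pi(z)$.
\end{lemma}

\begin{proof}
  Differentiating $\Pi\circ r=\Pi$ shows that $d\Pi_z$ kills the normal
  vector of each wall through $z$. So $B(\Pi(z))$ has rank at most
  $k-2$, and the determinant is critical at such a matrix.
\end{proof}

\subsection{Wrapping}

Let $\Omega$ be the set of points of $\Z^k$ that lie on no wall; that
is, whose coordinates lie in distinct $G$-orbits. Then $W$ acts freely
on $\Omega$, and $\Omega/W$ is the set of idempotent states. For
$x\in\R^k$ and a \emph{slope} $s\in\R$, let
\[ L^s_x=x+(i-s)\R^k. \]
For fixed $s$ these subspaces are disjoint, and $wL^s_x=L^s_{wx}$ for
$w\in W$. A real affine function that is nonzero at $x$ is nonzero on
all of $L^s_x$. So if $x\in\Omega$ represents $\x$, then $\Pi$ embeds
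$L^s_x$ as a submanifold $\Lambda^s_\x$, disjoint from $D$ and from
every $D_j$. Note that $\Lambda^0_\x=\Lambda_\x$.

For $s>s'$, the subspaces $L^s_x$ and $L^{s'}_y$ meet transversely, in
the single point
\begin{equation}
  \label{eq:Corner}
  x+\tau(y-x),\qquad \tau=\frac{s-i}{s-s'}.
\end{equation}

\begin{lemma}
  \label{lem:Wrapping}
  Given $R\geq1$, there is a proper, smooth, strictly plurisubharmonic
  function $\psi$ on $X$ with the following properties. For the
  Liouville form $\lambda=-d\psi\circ J$ and for $0\leq s\leq R$:
  \begin{itemize}
  \item $\Lambda^s_\x$ is an exact Lagrangian, and $\lambda$ vanishes
    on $\Lambda_\x$;
  \item the time $s$ Hamiltonian flow of $\psi$ takes $\Lambda_\x$ to
    $\Lambda^s_\x$;
  \item for $C\geq1$, the time $\log C$ Liouville flow takes
    $\Lambda^s_\x$ to $\Lambda^{s/C}_\x$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Write $z=q+ip$. For the function $\OneHalf|p|^2$ on $\C^k$, the
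  Liouville form is $-p\cdot dq$, and the two flows are
  $(q,p)\mapsto(q-sp,p)$ and $(q,p)\mapsto(q,Cp)$. So the three
  properties hold for the $L^s_x$.

  This function descends to a proper, continuous function $\psi_0$ on
  $X$, smooth away from $D$. Locally,
  $\OneHalf|p|^2-\epsilon|\Pi|^2$ is plurisubharmonic for small
  $\epsilon>0$, so $\psi_0$ is strictly plurisubharmonic. Now we use
  Richberg's smoothing theorem~\cite{Richberg} (see
  also~\cite{Varouchas,Perutz}): a continuous, strictly
  plurisubharmonic function that is smooth near a closed set $K$ can be
  uniformly approximated by smooth, strictly plurisubharmonic functions
  that agree with it near $K$. Apply this to $\psi_0$, with $K$ the
  union of the $\Lambda^s_\x$ for $0\leq s\leq R$. This set is closed,
  misses $D$, and contains all the flow lines in question.
\end{proof}

\subsection{The relative Fukaya category}

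Let $\UHP$ be the closed upper half-plane, and fix real numbers
$t_1<\dots<t_n$, with $n\geq1$. These points and $\infty$ are the
\emph{corners}. They cut $\R$ into \emph{sides} $I_0,\dots,I_n$,
numbered from left to right. A \emph{slope function} is a smooth
function $s\colon I_0\cup\dots\cup I_n\to[0,R]$ that is locally constant
near the corners, jumps down at each $t_\nu$, and has
$s(-\infty)>s(+\infty)$.

\begin{defn}
  Given a slope function and idempotent states $\x_0,\dots,\x_n$, a
  \emph{polygon} is a continuous map $u\colon\UHP\cup\{\infty\}\to X$,
  holomorphic in the interior, with $u(t)\in\Lambda^{s(t)}_{\x_\nu}$
  for $t\in I_\nu$. Its \emph{inputs} are $f_\nu=u(t_\nu)$, and its
  \emph{output} is $f_0=u(\infty)$. When $n=1$, we call it a
  \emph{strip}.
\end{defn}

Let $\ind(u)$ be the index of the linearized Cauchy--Riemann operator
at $u$, with the domain held fixed. Let $u\cdot D$ and $u\cdot D_j$ be
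the numbers of zeros of $P\circ u$ and $P_j\circ u$, with multiplicity.
Every polygon is counted with the weight $\prod_jv_j^{u\cdot D_j}$.

Following~\cite{Wrap} (compare~\cite{AbouzaidSeidel,Abouzaid}), we have
\[ A=\bigoplus_{\x,\y}\CF(\Lambda^1_\x,\Lambda^0_\y), \]
where $\CF$ is freely generated over $\Field[v_1,\dots,v_m]$ by the
intersection points. The operation $\mu_n$ counts polygons of index
$2-n$, up to reparameterization, whose sides have constant slopes
$s_0>\dots>s_n$. The usual choice is $s_\nu=n-\nu$. The Liouville flow
rescales it into $[0,1]$, so one can take $R=1$ for all $n$. Our
arguments apply to any choice of slopes.

It remains to identify the complexes
$\CF(\Lambda^s_\x,\Lambda^{s'}_\y)$ at the corners with summands of
$A$. The two flows move $(\Lambda^s_\x,\Lambda^{s'}_\y)$ to
$(\Lambda^1_\x,\Lambda^0_\y)$ through pairs of the same kind, and the
identification is the resulting \emph{continuation map}. It counts
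strips of index zero whose slope function follows this motion.

We work with the standard complex structure, which is justified by
Lemma~\ref{lem:Regular}. Perturbed structures, and continuation maps
between them, give the same answer; see Section~\ref{sec:Further}.

\section{Lifted partial permutations and walls}

We restate the definition of $\Pong$ from~\cite{Pong}. A \emph{lifted
partial permutation} is a $G$-equivariant injection $f\colon S\to\Z$,
where $S\subset\Z$ is a union of $k$ orbits. A \emph{crossing} of $f$
is a $G$-orbit of pairs $\{e,e'\}\subset S$ whose order is reversed by
$f$; there are $\cross(f)$ of them. The \emph{resolution} of a crossing
exchanges the values of $f$ at $ge$ and $ge'$, for all $g\in G$. The
\emph{weight} $\weight_j(f)$ is half the number of $e\in S$ for which
$j-\OneHalf$ lies between $e$ and $f(e)$.

The pong algebra is the free $\Field[v_1,\dots,v_m]$-module on the
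lifted partial permutations. If the image of $f_1$ is the domain of
$f_2$, and $\cross(f_2\circ f_1)=\cross(f_1)+\cross(f_2)$, then
\[ f_1\cdot f_2=\prod_j
   v_j^{\weight_j(f_1)+\weight_j(f_2)-\weight_j(f_2\circ f_1)}
   \;f_2\circ f_1. \]
All other products of generators vanish. The differential is
\[ \partial f=\sum\prod_j v_j^{\weight_j(f)-\weight_j(f')}\;f', \]
summed over the crossings of $f$ whose resolution $f'$ has
$\cross(f')=\cross(f)-1$.

Given $x,y\in\Omega$, let $[x,y]$ be the lifted partial permutation
sending each $x_a$ to $y_a$. Here $x$ is an ordered choice of
representatives for the orbits in the domain, and two such choices
differ by a unique element of $W$. So lifted partial permutations
correspond to points of $(\Omega\times\Omega)/W$. By
Equation~\eqref{eq:Corner}, so do the intersection points of the
$\Lambda^s_\x$ with the $\Lambda^{s'}_\y$, for any $s>s'$. We use this
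to identify the generators of the Floer complexes with those of $\Pong$.

For $F\in\{P,P_1,\dots,P_m\}$ and $f=[x,y]$, let $N_F(f)$ be the number
of zeros of $F\circ\Pi$ on the segment from $x$ to $y$, with
multiplicity.

\begin{lemma}
  \label{lem:Dictionary}
  The crossings of $f=[x,y]$ correspond bijectively to the walls that
  separate $x$ from $y$ in $\R^k$. If such a wall has reflection $r$,
  the corresponding resolution is $[x,ry]$. Moreover,
  \[ N_P(f)=2\cross(f),\qquad N_{P_j}(f)=2\weight_j(f). \]
\end{lemma}

\begin{proof}
  Each $G$-orbit of pairs in the domain contains a pair $\{x_a,gx_b\}$
  with $a\leq b$. If $a=b$ and $g$ is a translation, this is not a
  crossing. The other orbits correspond bijectively to the walls
  $\{z_a=gz_b\}$. Such an orbit is a crossing exactly when $x_a-gx_b$
  and $y_a-gy_b$ have opposite signs; that is, when the wall separates
  $x$ from $y$. Its resolution sends $x_a$ to $gy_b$ and $x_b$ to
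  $g^{-1}y_a$, so it is $[x,ry]$. As $P\circ\Pi$ vanishes to order two
  along each wall, $N_P(f)=2\cross(f)$.

  The function $c-O_j$ vanishes on the $G$-orbit of $j-\OneHalf$, with
  multiplicity the order of the stabilizer. So $N_{P_j}(f)$ counts the
  pairs $(a,g)$ for which $j-\OneHalf$ lies between $gx_a$ and $gy_a$.
  There are $2\weight_j(f)$ of these.
\end{proof}

\section{Winding numbers}

Given a slope function, put $\theta(t)=\arg(i-s(t))\in(0,\pi)$. Like
$s$, it jumps down at each $t_\nu$, and
$\theta(-\infty)>\theta(+\infty)$.

\begin{prop}
  \label{prop:Winding}
  For every polygon $u$,
  \begin{align}
    \ind(u)=u\cdot D&=\sum_{\nu=1}^n\cross(f_\nu)-\cross(f_0),
    \label{eq:Index}\\
    u\cdot D_j&=\sum_{\nu=1}^n\weight_j(f_\nu)-\weight_j(f_0).
    \label{eq:Weight}
  \end{align}
\end{prop}

\begin{proof}
  Let $F\in\{P,P_1,\dots,P_m\}$. Consider a corner $f=[x,y]$, with
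  $\tau$ as in Equation~\eqref{eq:Corner}. Let $\gamma_f$ be the image
  of the broken line from $0$ to $\tau$ to $1$ under
  $\zeta\mapsto\Pi(x+\zeta(y-x))$. It runs from $\Pi(x)$ to $f$ in the
  first Lagrangian, and then to $\Pi(y)$ in the second.

  The entire function $\zeta\mapsto F\circ\Pi(x+\zeta(y-x))$ is real on
  $\R$. Its zeros are all real, because $F\circ\Pi$ vanishes only along
  complexified real hyperplanes that miss $x$. Since $\Imag\tau<0$, the
  quadrilateral $0,\tau,1,\bar\tau$ runs counterclockwise around
  $N_F(f)$ of these zeros. By symmetry, its two halves contribute
  equally to the change of argument. So $\arg F$ increases by
  $\pi N_F(f)$ along $\gamma_f$.

  Each side of $u$ lifts to a path $x+(i-s(t))p(t)$, with $x\in\Omega$
  fixed and $p(t)\in\R^k$. Since $F\circ\Pi$ is nonzero at $x+(i-s)p$
  for all $(s,p)$ in the convex set $[0,R]\times\R^k$, we can deform
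  this side, fixing its endpoints and avoiding the zeros of $F$, so
  that it goes straight to $x$ and straight out again. The boundary of
  $u$ then becomes the loop
  $\gamma_{f_1}\cdots\gamma_{f_n}\gamma_{f_0}^{-1}$. By the argument
  principle, $F\circ u$ has
  $\OneHalf\bigl(\sum_{\nu\geq1}N_F(f_\nu)-N_F(f_0)\bigr)$ zeros.
  Lemma~\ref{lem:Dictionary} now gives the formulas for $u\cdot D$ and
  $u\cdot D_j$.

  For the index, we use its standard description
  (\cite[Section~1.3]{AurouxBeginner},
  \cite[Section~11]{Seidel}). Follow the tangent planes of the
  Lagrangians along the boundary, and close them into a loop using the
  short clockwise path at each input and its reverse at the output.
  Then $\ind(u)$ is the winding number of $\det^2$ along this loop. Our
  planes are $d\Pi(e^{i\theta}\R^k)$, on which $\det^2$ has argument
  $2k\theta+\arg P$. At a corner, the closing path simply moves
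  $\theta$ across its jump. So $\theta$ traces a loop in $(0,\pi)$ and
  contributes nothing. What remains is the winding number of $P\circ u$,
  which is $u\cdot D$.
\end{proof}

\section{Transversality}

Extend $\theta$ to a bounded harmonic function on the upper half-plane.
Write it as the imaginary part of a holomorphic function, and let $h$
be the exponential of that function. Then $h$ has no zeros away from
the corners, and $\arg h=\theta$ on the sides. Comparing $h$ with a
power function at each corner, we get
\[ |h|\asymp|\zeta-t_\nu|^{\delta_\nu}\ \text{near $t_\nu$},\qquad
   |h|\asymp|\zeta|^{\delta_0}\ \text{near $\infty$}, \]
where $\pi\delta_\nu\in(0,\pi)$ is the size of the jump of $\theta$ at
that corner.

We use two consequences of Schwarz reflection. A holomorphic function
that is real on the sides near $t_\nu$, and is
$o(|\zeta-t_\nu|^{-1})$, extends holomorphically across $t_\nu$. A
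holomorphic function on $\UHP$ that is real on $\R$ and tends to $0$ at
$\infty$ vanishes identically.

\begin{lemma}
  \label{lem:Linear}
  Given a slope function and $x^0,\dots,x^n\in\R^d$, there is exactly
  one continuous map $\tilde u\colon\UHP\cup\{\infty\}\to\C^d$,
  holomorphic in the interior, with
  $\tilde u(t)\in x^\nu+(i-s(t))\R^d$ for $t\in I_\nu$.
\end{lemma}

\begin{proof}
  Let $\xi$ be a solution with all $x^\nu=0$. Then $\xi/h$ is real on
  the sides, is $O(|\zeta-t_\nu|^{-\delta_\nu})$ at $t_\nu$, and tends
  to $0$ at $\infty$. So $\xi=0$. This proves uniqueness, and shows that
  $\bar\partial$ is injective for the boundary condition
  $e^{i\theta}\R^d$. This operator has index zero, again because
  $\theta$ traces a loop in $(0,\pi)$, so it is also surjective. Hence
  any smooth map that satisfies the boundary conditions and is constant
  near the corners can be corrected to a holomorphic one.
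\end{proof}

\begin{lemma}
  \label{lem:Regular}
  The linearized operator is surjective at every polygon $u$.
\end{lemma}

\begin{proof}
  By duality~\cite[Section~8]{Seidel}, an element of the cokernel is a
  holomorphic form $\eta\,d\zeta$, with $\eta$ a row vector, that decays
  along the strip-like ends and such that $\eta$ is real on the tangent
  planes of the Lagrangians along the sides. The decay means that
  $\eta=o(|\zeta-t_\nu|^{-1})$ at $t_\nu$, and $\eta=o(|\zeta|^{-1})$ at
  $\infty$.

  Near each point of $\R\cup\{\infty\}$, the map $u$ misses $D$, so it
  has a local lift $\tilde u$ to $\C^k$. The row vector
  $\xi=h\,\eta\,d\Pi_{\tilde u}$ is real on the sides. By the estimates
  above, it extends across each $t_\nu$ and tends to $0$ at $\infty$.
  The function
  \[ \xi\,\xi^T=h^2\,\eta\,B(u)\,\eta^T \]
  is defined on all of $\UHP$, by the right-hand side, so it vanishes
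  identically. On the sides it is a sum of squares of real numbers.
  Thus $\xi$ and $\eta$ vanish on the sides, and so $\eta=0$.
\end{proof}

The lemma includes constant polygons, so points where three of the
Lagrangians meet require no special treatment.

\section{Polygons of index zero}

\begin{prop}
  \label{prop:IndexZero}
  No polygon has negative index. Fix the corners $t_\nu$, a slope
  function, and composable inputs $f_1,\dots,f_n$, and let
  $f=f_n\circ\dots\circ f_1$. If $\cross(f)=\sum_\nu\cross(f_\nu)$,
  there is exactly one polygon of index zero with these inputs, and its
  output is $f$. Otherwise there is none.
\end{prop}

\begin{proof}
  The first statement holds because $\ind(u)=u\cdot D$ counts the zeros
  of a holomorphic function.

  Choose $x^0,\dots,x^n\in\Omega$ with $f_\nu=[x^{\nu-1},x^\nu]$. This
  sequence is unique up to the diagonal action of $W$, and
  $f=[x^0,x^n]$. The map given by Lemma~\ref{lem:Linear} projects to a
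  polygon $u_0$ with the given inputs and with output $f$. By
  Equation~\eqref{eq:Index}, its index is
  $\sum_\nu\cross(f_\nu)-\cross(f)$.

  Conversely, a polygon $u$ of index zero misses $D$, so it lifts to
  $\C^k$. If it has the given inputs, we can choose the lift so that
  its sides lie on the $L^{s(t)}_{x^\nu}$. Then $u=u_0$, by
  Lemma~\ref{lem:Linear}.
\end{proof}

\section{Strips of index one}

\begin{prop}
  \label{prop:IndexOne}
  Fix constant slopes $s>s'$, and let $f=[x,y]$. Up to
  reparameterization, the strips of index one with input $f$ correspond
  bijectively to the walls that separate $x$ from $y$ and whose
  reflection $r$ satisfies $\cross[x,ry]=\cross(f)-1$. The output of
  the strip is $[x,ry]$.
\end{prop}

\begin{proof}
  Let $Z$ be any wall, with reflection $r$. Choose Euclidean coordinates
  $(z',\ell)$ on $\R^k$ with $Z=\{\ell=0\}$ and $\ell(x)>0$. The map
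  $\Pi$ factors through
  \[ Y=\C^k/\{1,r\}\cong\C^{k-1}\times\C, \]
  which has coordinates $(z',\ell^2)$. The images of $L^s_x$ and
  $L^{s'}_y$ in $Y$ are the products $L^s_{x'}\times\Gamma$ and
  $L^{s'}_{y'}\times\Gamma'$. Here the parabolas $\Gamma$ and $\Gamma'$
  are the images under squaring of the lines
  \[ \pm\ell(x)+(i-s)\R\qquad\text{and}\qquad\pm\ell(y)+(i-s')\R. \]
  These four lines enclose a parallelogram centered at $0$. So the
  complement of $\Gamma\cup\Gamma'$ has just one bounded component. It
  is a bigon containing $0$, and its corners correspond to the pairs
  $(x,y)$ and $(x,ry)$.

  By the Riemann mapping theorem, the bigon has a conformal
  parameterization taking $I_0$ to $\Gamma$ and $I_1$ to $\Gamma'$,
  unique up to reparameterization of the strip. Its input is whichever
  of the two pairs is separated by $Z$. Indeed, the side of the
  parallelogram on $\ell(x)+(i-s)\R$ is traversed upwards, and by
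  Equation~\eqref{eq:Corner} the vertex $(x,y)$ has height
  $(\ell(x)-\ell(y))/(s-s')$. So this side ends at $(x,y)$ exactly when
  $\ell(y)<0$.

  Thus, if $Z$ separates $x$ from $y$, this parameterization and the
  constant map to $L^s_{x'}\cap L^{s'}_{y'}$ together give a strip $u_Z$
  in $X$, from $f$ to $[x,ry]$. Its index is $\cross(f)-\cross[x,ry]$,
  and different walls give different outputs.

  Conversely, let $u$ be a strip of index one with input $f$. Then
  $P\circ u$ has a single zero $\zeta_0$, which is simple. By
  Lemma~\ref{lem:OneWall}, a point of $\C^k$ above $u(\zeta_0)$ lies on
  exactly one wall $Z$. Its stabilizer is $\{1,r\}$, so $Y\to X$ is a
  local biholomorphism at its image, and $u$ lifts to $Y$ near
  $\zeta_0$. The lift extends to the whole strip, because $Y\to X$ is a
  covering over $X\setminus D$, and a small loop around $\zeta_0$
  generates the fundamental group of $\UHP\setminus\{\zeta_0\}$. After
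  moving $Z$ by an element of $W$, we may assume that the lift has its
  sides on the images of $L^s_x$ and $L^{s'}_y$, and its input at
  $(x,y)$.

  The $z'$-component of the lift is constant, by Lemma~\ref{lem:Linear}.
  The $\ell^2$-component has boundary on $\Gamma\cup\Gamma'$. It has
  just one zero, which is simple, since $\ell^2$ divides the pull-back
  of $P$ to $Y$. It therefore has degree one over the bigon, and degree
  zero over the unbounded regions. By the open mapping theorem, it is a
  conformal parameterization of the bigon. Hence $Z$ separates $x$ from
  $y$, and $u$ is a reparameterization of $u_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  The generators of $A$ and $\Pong$ have been identified, compatibly
  with the idempotents. By Lemma~\ref{lem:Regular}, all polygons are cut
  out transversely. By Equation~\eqref{eq:Weight}, each is counted with
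  the monomial that occurs in the definition of $\Pong$. It remains to
  list them.
  \begin{itemize}
  \item By Proposition~\ref{prop:IndexZero} with $n=1$, the
    continuation maps send each lifted partial permutation to itself.
  \item By Proposition~\ref{prop:IndexOne} and
    Lemma~\ref{lem:Dictionary}, $\mu_1$ is the differential of $\Pong$.
  \item By Proposition~\ref{prop:IndexZero} with $n=2$, $\mu_2$ is the
    product of $\Pong$.
  \item For $n\geq3$, $\mu_n$ counts polygons of index $2-n<0$. By
    Proposition~\ref{prop:IndexZero}, there are none.\qedhere
  \end{itemize}
\end{proof}

\section{Further remarks}
\label{sec:Further}

One may prefer to perturb the complex structure, as
in~\cite{HolDisk,Wrap}. Consider families of tame almost-complex
structures for which intersections with $D$ and the $D_j$ are positive,
and for which polygons with given corners stay in a compact set.
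Proposition~\ref{prop:Winding} is topological, so there are still no
polygons of negative index. A strip of index zero with constant slopes
lifts to $\C^k$, so its two ends agree. It then has zero area, and is
constant. In particular, the continuation map between two such
structures is the identity. Since exactness rules out bubbles, it also
follows that rigid polygons cannot degenerate along a path of such
structures. So their counts modulo $2$ are the ones found above.

Finally, $W$ is the affine Weyl group of type $\widetilde C_k$. Each
idempotent state has a unique representative in the alcove
$\OneHalf<x_1<\dots<x_k<m-\OneHalf$. If $x$ and $y$ are two such
representatives, then Lemma~\ref{lem:Dictionary} says that
$\cross[x,wy]$ is the Coxeter length of $w\in W$. Setting all $v_j=1$
therefore turns $\Pong$ into a matrix algebra, of size
$\binom{m-1}{k}$, over the differential nil Hecke algebra of $W$ defined
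in~\cite[Section~3.1]{ManionRouquier}.

\end{document}
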